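# Exact minimax risk and the optimal second-order rate for private mean estimation in the add–remove model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kulesza, Suresh and Wang determined the minimax mean squared error of bounded mean estimation under add–remove differential privacy up to a factor $1+o(1)$. We determine it exactly. On every nonempty dataset, the error of our estimator is stochastically dominated by that of the staircase mechanism that knows the dataset size $n$. This gives the exact minimax risk for every $\varepsilon$, every minimum dataset size and every monotone loss of finite risk. We then construct an estimator that is exactly minimax for squared error and also attains the instance-optimal constant, recently found by Takakura, with remainder $O(1/n)$. Finally, we prove that no estimator has a remainder of smaller order.

## 1. Introduction

A dataset $D$ is a finite multiset in $[0,1]$, with size $n$, sum $S$ and mean $\mu=S/n$. Results for a range $[\ell,u]$ follow by rescaling. Fix $\varepsilon>0$ and put $q=e^{-\varepsilon}$. An estimator is a Markov kernel $M$ from datasets to $\mathbb R$. It is $\varepsilon$-DP in the add–remove model if
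$$q\,M(D,A)\le M(D+x,A)\le q^{-1}M(D,A)\tag{1}$$
for all $D$, all $x\in[0,1]$ and all Borel sets $A$. Its normalized risk is $R(M,D)=n^2\,\mathbb E(M(D)-\mu)^2$.

For $\gamma\in[0,1]$ let $L(t)=\max\{0,\lceil |t|-\gamma\rceil\}$. The *staircase* variable $Z_\gamma$ has density proportional to $q^{L(t)}$. A *loss* is a nondecreasing function $\phi:[0,\infty)\to[0,\infty)$ with $\sum_j q^j\phi(j)<\infty$. Put
$$V_\phi=\min_{\gamma\in[0,1]}\mathbb E\,\phi(|Z_\gamma|).$$
For $\phi(t)=t^2$, write $Z$ for the optimal staircase variable and $p$ for its density. By [GV],
$$\sigma^2:=\mathbb EZ^2=\frac{2^{-2/3}q^{2/3}(1+q)^{2/3}+q}{(1-q)^2}.$$
Finally, let $\Delta(y)=\max(y,1-y)$ for $y\in\mathbb R$.

### Previous results

Geng and Viswanath [GV] showed that staircase noise is the optimal additive noise. In the swap model, where $n$ is public, the estimator $\mu+Z/n$ has normalized risk $\sigma^2$.

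Kulesza, Suresh and Wang [KSW] introduced hourglass noise and proved that in the add–remove model
$$\inf_M\sup_{|D|\ge n_0}R(M,D)=(1\pm o(1))\,\sigma^2\qquad(n_0\to\infty).$$

Takakura [T] showed that the asymptotic local minimax risk at a mean $\mu\in(0,1)$ is $\Delta(\mu)^2\sigma^2$, and attained it with a two-phase estimator. The remainder in the two-phase risk bound is $O(n^{-2/5})$ at the best split of the privacy budget [T, §5.2].

Both add–remove results are asymptotic and concern squared error.

### New results

**Theorem 1 (exact minimax risk).** For every $\varepsilon>0$ and $\gamma\in[0,1]$, the estimator $H_\gamma$ defined in (4) is $\varepsilon$-DP. For every nonempty $D$ and every $t>0$,
$$\Pr\big(n|H_\gamma(D)-\mu|>t\big)\le\Pr(|Z_\gamma|>t).\tag{2}$$
Moreover, for every loss $\phi$ and every $n_0\ge1$,
$$\min_{M\ \varepsilon\text{-DP}}\ \sup_{|D|\ge n_0}\mathbb E\,\phi\big(n|M(D)-\mu|\big)=V_\phi ,$$
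and the swap model has the same value.

In the notation of [KSW], this gives
$$R_{\rm ar}(\varepsilon,n_0,\ell,u)=R_{\rm sw}(\varepsilon,n_0,\ell,u)=(u-\ell)^2\sigma^2\qquad\text{for all }n_0\ge1 .$$

**Theorem 2 (exactly minimax and instance-optimal).** For every $\varepsilon>0$ there are an $\varepsilon$-DP estimator $M^*$ and a constant $C_\varepsilon$ such that, for every nonempty $D$,
$$R(M^*,D)\le\min\Big\{\sigma^2,\ \Delta(\mu)^2\sigma^2+\frac{C_\varepsilon}{n}\Big\}.$$

**Theorem 3 (the remainder is optimal).** For every $\varepsilon>0$ and $\mu_0\in(0,1)$ there is $c>0$ with the following property. For every $\delta>0$, every sufficiently large $N$ and every $\varepsilon$-DP estimator $M$, some dataset $D$ with $|n-N|\le\delta N$ and $|\mu-\mu_0|\le\delta$ satisfies
$$R(M,D)\ge\Delta(\mu)^2\sigma^2+\frac cN .$$

Thus the worst-case constant can be attained with no remainder, while the instance-optimal constant has a positive remainder of exact order $1/n$. Theorem 3 covers all estimators, including those that use more of the data than its sum and size. We do not optimize $C_\varepsilon$ or $c$, and the best coefficient of $1/n$ remains open.

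## 2. The tail bound in Theorem 1

We use the hourglass noise of [KSW], in a form suited to our argument. For $x\in\mathbb R$ and $k\in\mathbb Z$ let
$$d(x,k)=\min\{i+j:\ i,j\in\mathbb Z_{\ge0},\ i-j=k,\ -j-\gamma\le x\le i+\gamma\}.$$
Then $d(-x,-k)=d(x,k)$. For $x\ge0$ the best choice is $i=\max(L(x),k)$, so
$$d(x,k)=L(x)+|k-L(x)|.\tag{3}$$
Let $(X,K)$ have density proportional to $q^{d(x,k)}$ on $\mathbb R\times\mathbb Z$. By (3), $X$ has the law of $Z_\gamma$, and $K$ has all moments. The pair $(X,K-X)$ is hourglass noise.

Put $\hat S=S+X$ and $\hat n=n+K$. With $z_+=\max(z,0)$ and $0/0=1/2$, define
$$H_\gamma(D)=\frac{\hat S_+}{\hat S_++(\hat n-\hat S)_+}.\tag{4}$$
This agrees with the estimator of [KSW] whenever $\hat n>0$.

**Privacy.** Let $s\in[0,1]$, and let $(i,j)$ be feasible for $(x,k)$. Then $(i+1,j)$ is feasible for $(x+s,k+1)$, and $(i,j+1)$ is feasible for $(x-s,k-1)$. Hence $|d(x+s,k+1)-d(x,k)|\le1$. So $(\hat S,\hat n)$ is $\varepsilon$-DP, and so is $H_\gamma$.

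The key property of this noise is the following.

**Lemma 4.** Let $X_\theta=X-\theta K$. For all $\theta\in[0,1]$ and $t>0$,
$$\Pr(X_\theta\ge t)=\Pr(X_\theta\le-t)\le\tfrac12\Pr(|Z_\gamma|>t).$$

*Proof.* The constraint on $x$ in the definition of $d$ reads $|x-k/2|\le(i+j)/2+\gamma$. So, given $K=k$, the variable $U=X-k/2$ has an even density $f$ that is nonincreasing on $[0,\infty)$.

The function $a\mapsto\Pr(|U+a|<t\mid K=k)$ is even. For $a\ge0$ its almost-everywhere derivative is $f(t+a)-f(t-a)\le0$. (This is the one-dimensional case of Anderson's inequality [A].)

Now $X_\theta=U+(\frac12-\theta)k$ and $X=U+\frac12k$, and $|\frac12-\theta|\le\frac12$. Averaging over $k$ gives $\Pr(|X_\theta|\ge t)\le\Pr(|X|\ge t)$. Finally, $X_\theta$ is symmetric because $(X,K)$ is. ∎

**Proof of (2).** As in Fieller's method [F], we treat the ratio as the root of an affine function. Let
$$G(\theta)=\hat S-\theta\hat n=n(\mu-\theta)+X_\theta .$$
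By (4), $H_\gamma$ is the root of $G$ if $G(0)>0>G(1)$. It equals $0$ if $G(0)\le0$ and $G(1)<0$. It equals $1$ if $G(0)>0$ and $G(1)\ge0$.

Let $\theta_\pm=\mu\pm t/n$, so that $G(\theta_\pm)=X_{\theta_\pm}\mp t$. In each case below, at most two conditions force $H_\gamma\in[\theta_-,\theta_+]$.

1. *Case $0\le\theta_-$ and $\theta_+\le1$.* Suppose $X_{\theta_-}>-t$ and $X_{\theta_+}<t$. Then $G(\theta_-)>0>G(\theta_+)$. So $G$ is decreasing, $G(0)>0>G(1)$, and the root lies in $(\theta_-,\theta_+)$.
2. *Case $\theta_-<0$ and $\theta_+\le1$.* Suppose $X_{\theta_+}<t$ and $X_1<t$. Then $G(\theta_+)<0$. Also $G(1)<0$, because $n(1-\mu)\ge t$. So $H_\gamma$ is either $0$ or a root in $(0,\theta_+)$.
3. *Case $0\le\theta_-$ and $\theta_+>1$.* Suppose $X_{\theta_-}>-t$ and $X_0>-t$. Then $G(\theta_-)>0$. Also $G(0)>0$, because $n\mu\ge t$. So $H_\gamma$ is either $1$ or a root in $(\theta_-,1)$.
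4. *Case $\theta_-<0$ and $\theta_+>1$.* No condition is needed.

By Lemma 4, each condition fails with probability at most $\frac12\Pr(|Z_\gamma|>t)$. A union bound proves (2). ∎

Stochastic domination gives $\mathbb E\phi(n|H_\gamma-\mu|)\le\mathbb E\phi(|Z_\gamma|)$ for every loss. Choosing the best $\gamma$ gives the upper bound $V_\phi$.

## 3. The lower bound in Theorem 1

For squared loss this lower bound is stated in [KSW]. We prove it for all losses.

Call a finite measure $\nu$ on $\mathbb R$ *admissible* if $\nu(A+s)\ge q\,\nu(A)$ for all Borel $A$ and all $|s|\le1$. The inequality in the next lemma is essentially that of [GV]. We give a short proof because Section 5 needs the equality case and the function $P$.

**Lemma 5.** If $\nu$ is admissible, then $\int(\phi(|t|)-V_\phi)\,d\nu\ge0$. For $\phi(t)=t^2$, equality forces $\nu$ to be a multiple of the law of $Z$.

*Proof.* We have $q\nu(A)\le\int_0^1\nu(A+s)\,ds\le\nu(\mathbb R)\operatorname{Leb}(A)$, so $\nu$ has a density $g$. For each $|s|\le1$, $g(t+s)\ge qg(t)$ almost everywhere. Hence $qg_0\le g\le g_0$ almost everywhere on $[0,1]$, where $g_0=\operatorname{ess\,sup}_{[0,1]}g<\infty$. Define
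$$P(t)=\sum_{j\ge0}q^j\big(\phi(t+j)-V_\phi\big),\qquad \Psi(\tau)=\int_0^\tau P+q\int_\tau^1P .$$
The function $P$ is nondecreasing on $[0,\infty)$. For $\tau\in[0,1]$, $\Psi(\tau)$ is a positive multiple of $\mathbb E\phi(|Z_\tau|)-V_\phi$, so $\min\Psi=0$. Since $\Psi(1)\ge0$, we have $P\ge0$ on $[1,\infty)$.

For $t\in[0,1]$ expand
$$g(t+j)=q^jg(t)+\sum_{i=1}^jq^{j-i}\big(g(t+i)-qg(t+i-1)\big).$$
Applying Tonelli's theorem separately to $\phi$ and to $V_\phi$ gives
$$\int_0^\infty(\phi-V_\phi)\,g=\int_0^1Pg+\int_1^\infty P(t)\big(g(t)-qg(t-1)\big)\,dt .$$
The last integral is nonnegative. Choose $\tau\in[0,1]$ with $P\le0$ on $[0,\tau)$ and $P\ge0$ on $(\tau,1]$. Then $\int_0^1Pg\ge g_0\Psi(\tau)\ge0$. The negative half-line is symmetric.

Now let $\phi(t)=t^2$. Then $P$ is a quadratic polynomial, strictly increasing on $[0,\infty)$, so $\Psi$ is strictly convex. Since $\Psi(0)=q\Psi(1)$, a zero of $\Psi$ at either endpoint would force $\Psi<0$ in between. Therefore the optimal $\gamma$ lies in $(0,1)$, and
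$$P(\gamma)=0,\qquad P(t)-qP(t+1)=t^2-\sigma^2\quad(t\in\mathbb R).\tag{5}$$
Equality in the lemma forces $g=g_0q^{L}$ on $(0,\infty)$, and likewise $g=g_1q^L$ on $(-\infty,0)$ for some $g_1$. Comparing points just left of $0$ with points just right of $\gamma$ gives $g_0\ge g_1$. By symmetry, $g_0=g_1$. ∎

**Proof of the lower bound.** Replace $\phi$ by its left-continuous version. This does not increase any risk or change $V_\phi$. With $\phi(\infty)=\sup\phi\ge V_\phi$, the loss is then lower semicontinuous on $[0,\infty]$.

Let $M$ be $\varepsilon$-DP, let $m\ge n_0$, and let $N=m^5$. Draw $h$ uniformly from $\{0,\dots,m-1\}^m$. Let $D_h$ consist of $N$ zeros and $h_i$ copies of $i/m$ for each $i$. Put $E_m=N\,M(D_h)-S(D_h)$. Since $S\le m^2$ and $0\le n-N\le m^2$,
$$|E_m|\le n|M(D_h)-\mu|+1/m .\tag{6}$$
Changing $h_i$ by $\pm1$ gives a neighboring dataset, and leaves the cube with probability $1/m$. So for measurable $0\le f\le1$,
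$$\mathbb Ef(E_m\pm i/m)\ge q\,\mathbb Ef(E_m)-1/m .$$

Take a subsequential weak limit $\bar\nu$ of the laws of $E_m$ on $[-\infty,\infty]$. Testing with continuous, compactly supported $f$ shows that the restriction of $\bar\nu$ to $\mathbb R$ is admissible. By (6), lower semicontinuity and Lemma 5, the worst-case risk of $M$ is at least $\int\phi(|t|)\,d\bar\nu\ge V_\phi$.

In the swap model, the same proof applies when $D_h$ is padded with zeros to size exactly $N$. The estimator $\mu+Z_\gamma/n$ attains the bound there. Theorem 1 is proved. ∎

## 4. Proof of Theorem 2

From now on $\gamma$ is optimal for squared loss, and $H=H_\gamma$.

Call a family of finite measures $\mathsf K(D,\cdot)$ *private* if it satisfies (1). Sums of private families are private. Write $|\mathsf K(D)|$ for the total mass, and put $R(\mathsf K,D)=\int n^2(y-\mu)^2\,\mathsf K(D,dy)$. We build $M^*$ as the sum of three private families whose masses add to one.

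Fix $a\ge1$ with $(1+1/a)^2\le e^\varepsilon$. Two constants $N\ge B\ge a$ will be chosen later. In this section, implied constants depend only on $\varepsilon$, and not on $N$, $B$ or $D$.

### The instance-optimal part

Define
$$t_D(y)=\sum_{x\in D}\frac{y-x}{\Delta(y)},\qquad \omega(m)=\frac{(m+a)^2}{m+N}.$$
Let $\mathsf K_1(D,\cdot)$ be the image, under clipping to $[0,1]$, of the measure on $[-1,2]$ with density
$$k_D(y)=\frac{p(t_D(y))}{\Delta(y)}\;\omega\big(n+L(t_D(y))\big).$$
Scoring an output by an estimating equation is familiar from [RA]; see also [AD]. The new ingredient is the argument $n+L$ of $\omega$. It supplies a normalizing factor of about $n$ at no privacy cost.

*Privacy.* For $m\ge0$ we have $1\le\omega(m+1)/\omega(m)\le e^\varepsilon$. Since $|y-x|\le\Delta(y)$, the level $L(t_D(y))$ changes by at most one between neighboring datasets.

- If the level is unchanged, then $n+L$ changes by one. The density ratio lies in $[q,q^{-1}]$.
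- If the level increases by one, then $n+L$ increases by $0$ or $2$. The ratio lies in $[q,qe^{2\varepsilon}]=[q,q^{-1}]$.
- If the level decreases, interchange the two datasets.

*Mass and risk.* Let $\Pi_D$ denote clipping to $[-n\mu,n(1-\mu)]$, and put
$$R^*(D)=\mathbb E\big[\Pi_D(\Delta(\mu)Z)^2\big]\le\Delta(\mu)^2\sigma^2 .$$
We claim that
$$(n+N)|\mathsf K_1(D)|=n+O(1),\qquad (n+N)R(\mathsf K_1,D)\le nR^*(D)+O(1).\tag{7}$$
For $n=0$ only the mass estimate is needed, and it is immediate.

Let $n\ge1$ and $t=t_D(y)=n(y-\mu)/\Delta(y)$. We have $|t|\le n$ and $L(t)\le|t|+1$, so
$$(n+N)\,\omega(n+L)=(n+L+a)^2\,\frac{n+N}{n+N+L}=n^2+O\big(n(1+|t|)\big).$$
Outside the window $|y-\mu|\le1/8$ we have $|t|\ge n/16$. That region contributes $O(n^4q^{n/16})=O(1)$ to both left sides of (7).

Inside the window, $|t|\le n/4$, and almost everywhere $dt/dy=(n-t\Delta'(y))/\Delta(y)>0$. Hence
$$(n+N)\,k_D(y)\,dy=\big(n+O(1+|t|)\big)\,p(t)\,dt,$$
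where $t$ ranges over an interval containing $[-n/16,n/16]$. This proves the mass estimate.

Since $|\Delta(y)-\Delta(\mu)|\le|y-\mu|\le2|t|/n$, the normalized squared error after clipping is
$$\Pi_D(t\Delta(y))^2=\Pi_D(t\Delta(\mu))^2+O(|t|^3/n).$$
Integrating proves the risk estimate.

### The hourglass part

Compute $(\hat S,\hat n)$ as in Section 2, and keep the output $H$ with probability $\pi=(N-B)/(N+\hat n_+)$. Let $\mathsf K_2$ be the sub-probability law of the kept output. It is private by post-processing. Moreover,
$$\big|(n+N)\pi-(N-B)\big|=\pi\,|n-\hat n_+|\le|K|.$$
By Cauchy–Schwarz and (2), $\mathbb E[|K|\,n^2(H-\mu)^2]\le(\mathbb EK^2\,\mathbb EZ^4)^{1/2}$. Therefore
$$(n+N)|\mathsf K_2(D)|=N-B+O(1),\qquad (n+N)R(\mathsf K_2,D)\le N\,R(H,D)+O(1).\tag{8}$$

### The remaining mass

Let $r(D)=1-|\mathsf K_1(D)|-|\mathsf K_2(D)|$. By (7) and (8), there is $C_0=C_0(\varepsilon)$ with
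$$|(n+N)\,r(D)-B|\le C_0 .$$
Fix $B>\max(a,C_0)$ so large that
$$\frac{B+C_0}{B-C_0}\Big(1+\frac1B\Big)\le e^{\varepsilon/2}.$$
For every $N\ge B$, the function $r$ is then positive and changes by a factor at most $e^{\varepsilon/2}$ between neighbors.

Let $\mathsf K_3(D,\cdot)$ be $r(D)$ times the law of the estimator of Theorem 1 with privacy parameter $\varepsilon/2$. This family is private, and $(n+N)R(\mathsf K_3,D)=O(B)$. Thus $M^*=\mathsf K_1+\mathsf K_2+\mathsf K_3$ is an $\varepsilon$-DP estimator, and
$$(n+N)\,R(M^*,D)\le nR^*(D)+N\,R(H,D)+C_1,\tag{9}$$
where $C_1$ depends on $\varepsilon$ but not on $N$.

### Choosing $N$

Let $\kappa(z)=\mathbb E(Z^2-z^2)_+$, which is positive and nonincreasing on $[0,\infty)$. Since $n|H-\mu|\le n$, inequality (2) gives $R(H,D)\le\sigma^2-\kappa(n)$.

Put $z=n\min(\mu,1-\mu)$. Since $\Delta(\mu)=1-z/n$, we have $R^*\le(1-z/n)\sigma^2$. Since $\Pi_D$ clips one side at distance $z$, we also have $R^*\le\sigma^2-\kappa(z)/2$. So (9) implies
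$$(n+N)\big(R(M^*,D)-\sigma^2\big)\le C_1-\max\{\sigma^2z,\ n\kappa(z)/2\}-N\kappa(n).$$
Set
$$z_1=C_1/\sigma^2,\qquad n_1=2C_1/\kappa(z_1),\qquad N=\max\{B,\ C_1/\kappa(n_1)\}.$$
If $z\ge z_1$, then $\sigma^2z\ge C_1$. If $z<z_1$ and $n\ge n_1$, then $n\kappa(z)/2\ge C_1$. If $n<n_1$, then $N\kappa(n)\ge C_1$. In all cases $R(M^*,D)\le\sigma^2$.

Finally, (9) gives $R(M^*,D)\le\Delta(\mu)^2\sigma^2+(N\sigma^2+C_1)/n$. ∎

## 5. Proof of Theorem 3

The idea is as follows. An accurate output density has height proportional to $n$, so adding a record should multiply it by about $1+1/n$. A small step across a jump of the staircase can be made either by adding or by removing a record. The two corresponding privacy constraints therefore cannot both be tight.

To make this precise, we build a dual certificate for the staircase and average the privacy constraints over a prior. (For a duality proof of optimality of Laplace noise, see [KHP].) By the reflection $x\mapsto1-x$, assume $\mu_0\le1/2$. Put $r=\mu_0/2$.

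### 5.1 A dual certificate

A *flow* is a pair $w=(k,h)$ of nonnegative functions with these properties:

- $k(u,v)$ vanishes unless $-r\le v-u\le1$. It is a finite linear combination of products $\alpha(u)\beta(v)$ of continuous, compactly supported, piecewise $C^2$ functions.
- $h(u)$ is continuous and $O(1+u^2)$.

We view $k(u,v)$ as a weight on the edge $u\to v$, and $h(u)$ as a weight on the edge $u\to u+1$. The marginals of $w$ are
$$w^-(t)=\int k(t,v)\,dv+h(t),\qquad w^+(t)=\int k(u,t)\,du+h(t-1).$$

**Lemma 6.** There are a flow $w=(k,h)$ and a function $\chi$ with $\chi(t)+\chi(-t)=1$ such that:

1. $w^+(t)-qw^-(t)=\chi(t)(t^2-\sigma^2)$;
2. $p(v)=qp(u)$ wherever $k(u,v)>0$, and $p(u+1)=qp(u)$ wherever $h(u)>0$;
3. $k(u,v)>0$ whenever $u<\gamma<v$ and both points are close enough to $\gamma$.

*Proof.* Let $P$ be the polynomial in (5). Take $0<\eta<\min(\gamma,1-\gamma)/3$ so small that $P<0$ on $[-\eta,\gamma)$. Let $\chi$ be $0$ below $-\eta$, $1$ above $\eta$, and linear in between. Put
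$$h(u)=\chi(u)P(u+1),\qquad Q(t)=\big(\chi(t)-\chi(t-1)\big)P(t).$$
Then $h$ is nonnegative and satisfies property 2. By (5),
$$h(t-1)-qh(t)=\chi(t)(t^2-\sigma^2)-Q(t).\tag{10}$$

Integrate (10) against $p$. The left side gives $0$ by property 2. The first term on the right gives $\frac12\mathbb E(Z^2-\sigma^2)=0$. So $\int Qp=0$.

The negative part $Q_-$ lives on $[-\eta,\gamma]$, where $L=0$. The positive part $Q_+$ lives on $(\gamma,1+\eta]$, where $L=1$. Hence $Q_-/q$ and $Q_+$ have the same integral $m_0$. This integral stays bounded away from $0$ as $\eta\to0$.

Using piecewise linear cutoffs, write $Q_-/q=\alpha_0+\alpha_1$ and $Q_+=\beta_0+\beta_1$. Here $\alpha_0,\alpha_1,\beta_0,\beta_1$ are nonnegative and are supported, respectively, in
$$[-\eta,2\eta],\qquad[\eta,\gamma],\qquad[1-2\eta,1+\eta],\qquad[\gamma,1-\eta].$$
Let $a_i=\int\alpha_i$ and $b_i=\int\beta_i$. Since $a_0,b_0=O(\eta)$, we can fix $\eta$ with $a_0+b_0<m_0$. Define
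$$k(u,v)=\frac{\alpha_0(u)\beta_1(v)}{b_1}+\frac{\alpha_1(u)\beta_0(v)}{a_1}+(m_0-a_0-b_0)\frac{\alpha_1(u)\beta_1(v)}{a_1b_1}.$$
This function is supported in $0\le v-u\le1$ and satisfies properties 2 and 3. Its marginals are $Q_-/q$ and $Q_+$, so (10) gives property 1. ∎

By property 3, we can choose a nonzero smooth product $b(u,v)=\alpha(u)\beta(v)$ with $0\le b\le k$, supported in $0\le v-u\le r$. Both $b$ and $b^{\mathsf T}(u,v)=b(v,u)$ are flows with $h=0$. Define
$$J_0(s)=\int b(v-s,v)\,p(v)\,dv,\qquad J(s)=J_0(s)+J_0(-s),\qquad c=\frac1{10}\int J>0.\tag{11}$$
The constant $c$ depends only on $\varepsilon$ and $\mu_0$.

### 5.2 The prior

Suppose Theorem 3 fails for this $c$ and some $\delta$. We may decrease $\delta$ so that $\delta\le r$. Put $I=[\mu_0-\delta,\mu_0]\subset[r,1/2]$. Call $D$ *good* if $\mu\in I$ and $|n-N|\le\delta N$. Along some sequence $N\to\infty$ there are $\varepsilon$-DP estimators $M_N$ with
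$$R(M_N,D)\le(1-\mu)^2\sigma^2+c/N\qquad\text{for all good }D.$$
Clipping preserves this bound, so we assume that $M_N$ takes values in $I$.

Let $\Omega=[0,1]\sqcup\{*\}$, where the isolated point $*$ stands for a record of value $1$. Give $\Omega$ Lebesgue measure plus a unit mass at $*$. Fix a strictly positive continuous probability density $\lambda_0$ on $\Omega$ whose mean lies in the interior of $I$.

Let $W$ be standard Brownian motion on $[0,1]$, with an independent standard normal value $W(*)$. Put
$$\lambda=\lambda_0+W,\qquad|\lambda|=\int_\Omega\lambda,\qquad m=m(W)=\frac1{|\lambda|}\int_\Omega x\lambda(x)\,dx .$$
Choose $\zeta>0$ so small that the following hold on the ball $\mathcal B=\{\|W\|_\infty<\zeta\}$:

- $\lambda$ is bounded away from $0$;
- $\big||\lambda|-1\big|\le\delta/2$;
- $m$ stays in a compact subset of the interior of $I$.

The ball has positive probability. From now on $\mathbb E$ is conditional on $W\in\mathcal B$.

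Given $W$, let $D$ be a Poisson process on $\Omega$ with intensity $N\lambda$, and let $Y=M_N(D)$. Set $\mu=0$ if $D$ is empty. For $y\in I$ define
$$s_y(x)=\frac{x-y}{1-y},\qquad T(D,y)=\sum_{x\in D}s_y(x),\qquad T=T(D,Y).$$
Then $s_y(0)<-r$ and $s_y(1)=1$. Also $|T|\le n$ and $(1-Y)T=n(\mu-Y)$.

By Chernoff bounds, $D$ fails to be good with probability exponentially small in $N$, uniformly on $\mathcal B$. That event is negligible for variables bounded by a polynomial in $n$ and $N$. Thus, uniformly on $\mathcal B$,
$$\mathbb E\big[(1-Y)^2T^2\mid W\big]\le\sigma^2\,\mathbb E\big[(1-\mu)^2\mid W\big]+\frac{c+o(1)}N.\tag{12}$$
In particular $\mathbb ET^2=O(1)$. It follows that $\mu\to m$, $Y\to m$ and $n/N\to|\lambda|$ in probability.

### 5.3 Averaged privacy constraints

Let $\mathcal G$ be the space of functions $g$ on $\Omega$ that are absolutely continuous on $[0,1]$, with $g(0)=0$ and $g'$ of bounded variation. Give it the norm $\|g\|_{\mathcal G}=|g(*)|+\sup|g'|+\operatorname{TV}(g')$. Define
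$$\langle g,W\rangle=g(*)W(*)+\int_0^1g'\,dW .$$
Integration by parts defines this pathwise and gives $|\langle g,W\rangle|\le\|g\|_{\mathcal G}\|W\|_\infty$.

We use two standard identities.

- **Gaussian integration by parts** [B, Ch. 5]. If $F$ is bounded and Lipschitz on $C(\Omega)$ and $g\in\mathcal G$, then the directional derivative $\partial_gF(W)$ exists almost surely, and it has the same mean as $F(W)\langle g,W\rangle$. We apply this only to functions $F$ vanishing outside $\mathcal B$, so the conditioning has no effect on the identity.
- **Mecke's formula** [LP, Thm. 4.1]. For measurable $f\ge0$,
$$\mathbb E\Big[\sum_{x\in D}f(x,D)\,\Big|\,W\Big]=\int_\Omega\mathbb E[f(x,D+x)\mid W]\,N\lambda(x)\,dx .$$

A *weight* is a nonnegative Lipschitz function $\rho$ on $C(\Omega)$ that vanishes outside $\mathcal B$. Given a weight, define
$$[f]=\mathbb E\big[\rho(W)(1-Y)^2f(T)\big],\qquad\Lambda(g)=\rho(W)\langle g,W\rangle-\partial_g\rho(W).$$
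Set the derivative to zero where it does not exist. Then $|\Lambda(g)|=O(\|g\|_{\mathcal G})$.

For any flow $w=(k,h)$, define $g^w_{t,y}\in\mathcal G$ by
$$g^w_{t,y}(x)=(1-y)\,k(t-s_y(x),t)\quad(x\in[0,1]),\qquad g^w_{t,y}(*)=(1-y)^2h(t-1).$$
Its norm is $O(1+t^2)$, uniformly in $y\in I$. Hence $\Gamma_N(w):=\mathbb E\,\Lambda(g^w_{T,Y})=O(1)$.

**Lemma 7.** For any flow $w$, put $A(w)=[w^-]$ and $B(w)=[w^+]+\Gamma_N(w)/N$. Then
$$B(w)-qA(w)\ge0\qquad\text{and}\qquad A(w)-qB(w)\ge0 .$$

*Proof.* We drop the superscript $w$. The substitution $s=s_y(x)$ gives
$$\int_\Omega g_{t,y}(x)\,dx=(1-y)^2w^+(t),\qquad\int_\Omega g_{t+s_y(x),y}(x)\,dx=(1-y)^2w^-(t).$$
By the second identity,
$$A(w)=\mathbb E\Big[\rho\int_\Omega\!\int g_{T(D+x,y),y}(x)\,M_N(D,dy)\,dx\Big].$$
Let $B'$ be the same expression with $M_N(D+x,dy)$ in place of $M_N(D,dy)$. The integrand is nonnegative, so (1) gives $qA(w)\le B'\le A(w)/q$. It remains to show that $B'=B(w)$. By Mecke's formula,
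$$B'=\mathbb E\Big[\rho\sum_{x\in D}\frac{g_{T,Y}(x)}{N\lambda(x)}\Big].$$

We now integrate by parts in the prior, as in the proof of the van Trees inequality [GL]. Relative to the Poisson process of constant intensity $N$ on $\Omega$, the dataset has density $\pi_W(D)=e^{N(2-|\lambda|)}\prod_{x\in D}\lambda(x)$. This density satisfies
$$\partial_g\pi_W(D)=\pi_W(D)\Big(\sum_{x\in D}\frac{g(x)}{\lambda(x)}-N\int_\Omega g\Big).$$
For fixed $(D,y)$, apply Gaussian integration by parts to $F=\rho\,\pi_W(D)$ in the direction $g_{T(D,y),y}$. Then integrate against the reference Poisson law and $M_N(D,dy)$, neither of which depends on $W$. Fubini's theorem applies because each term is bounded by $\pi_W(D)$ times a polynomial in $n$. The result is
$$N\big(B'-[w^+]\big)=\mathbb E\,\Lambda(g_{T,Y}),$$
as required. ∎

### 5.4 The limiting error law

The pairs $(W,T)$ are tight. Pass to a subsequence along which they converge in law to $(W,T_\infty)$.

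**Lemma 8.** The variable $T_\infty$ has the law of $Z$ and is independent of $W$. The variables $T^2$ are uniformly integrable.

*Proof.* For a weight $\rho$, define $\nu_\rho(E)=\mathbb E[\rho\,(1-m)^2\,\mathbf 1\{T_\infty\in E\}]$.

Let $0<s<1$. Let $\alpha\ge0$ be smooth, with support of diameter less than $\min(s,1-s)$. Apply Lemma 7 to $k(u,v)=\alpha(u)\alpha(v-s)$ and $h=0$, and let $N\to\infty$. This gives
$$q\int\alpha\,d\nu_\rho\le\int\alpha(t-s)\,d\nu_\rho(t)\le q^{-1}\int\alpha\,d\nu_\rho .$$
A partition of unity extends this to all smooth, compactly supported $\alpha\ge0$. Continuity extends it to $s=1$. So $\nu_\rho$ is admissible.

By (12) and Fatou's lemma, $\int(t^2-\sigma^2)\,d\nu_\rho\le0$. By Lemma 5, $\nu_\rho$ is a multiple of the law of $Z$. Weights determine finite signed measures on $\mathcal B$, so the first claim follows.

The nonnegative variables $(1-Y)^2T^2$ now converge in law to $(1-m)^2Z^2$. By (12), the limit superior of their means is at most the mean of this limit. They are therefore uniformly integrable, and so is $T^2$, since $1-Y\ge1/2$. ∎

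From now on fix the weight $\rho=(\zeta-\|W\|_\infty)_+$. We claim that for every flow $w$,
$$\Gamma_N(w)\to\Gamma(w):=\mathbb E\,\Lambda(\bar g^w_{m(W)}),\qquad\text{where }\ \bar g^w_y=\int g^w_{t,y}\,p(t)\,dt.\tag{13}$$
We have $|\Lambda(g^w_{t,y})|=O(1+t^2)$. So by Lemma 8 it suffices to show that $\Lambda(g^w_{t,y})$ is continuous in $(W,t,y)$, for $W$ in a set of full measure. The map $(t,y)\mapsto g^w_{t,y}$ is continuous in the supremum norm and locally bounded in $\mathcal G$. We treat the two terms of $\Lambda$ separately.

- Almost surely $|W|$ has a unique maximizer $x_W$, which depends continuously on $W$ within that set. There $\partial_g\rho=-\operatorname{sgn}(W(x_W))\,g(x_W)$, which is continuous.
- For smooth $W$ with $W(0)=0$, we have $\langle g,W\rangle=g(*)W(*)+g(1)W'(1)-\int_0^1gW''$. This is continuous in $g$ for the supremum norm. Uniform approximation of $W$, together with $|\langle g,W\rangle|\le\|g\|_{\mathcal G}\|W\|_\infty$, gives joint continuity in general.

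The same formulas justify moving the integral over $t$ inside $\Lambda$. This proves (13).

### 5.5 The contradiction

Let $w=(k,h)$ be the flow of Lemma 6. Define its mirror image $\check w$ by $\check k(u,v)=k(-v,-u)$ and $\check h(u)=h(-u-1)$. Then $\check w^\pm(t)=w^\mp(-t)$. Property 2 and the symmetry of $p$ give $q\,\bar g^{\check w}_y=\bar g^w_y$, so $q\Gamma(\check w)=\Gamma(w)$. By property 1 and (13),
$$(B-qA)(w)+(A-qB)(\check w)=[t^2-\sigma^2]+o(1/N).$$

By Lemma 7, the three quantities $(A-qB)(\check w)$, $(B-qA)(w-b)$ and $(A-qB)(b^{\mathsf T})$ are nonnegative. Since $(b^{\mathsf T})^\pm=b^\mp$, we obtain
$$[t^2-\sigma^2]+o(1/N)\ \ge\ (B-qA)(b)-(A-qB)(b^{\mathsf T})\ =\ \frac{\Gamma_N(b+qb^{\mathsf T})}N.\tag{14}$$

**The right side of (14).** By (11) and property 2, the function $G_y:=\bar g_y^{\,b+qb^{\mathsf T}}$ is given by
$$G_y(x)=(1-y)\,J(s_y(x)),\qquad G_y(*)=0 .$$
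Since $J$ is even and supported in $[-r,r]$, we have $\int(x-y)G_y(x)\,dx=0$ for all $y\in I$. Differentiating in $y$ gives
$$\int(x-y)\,\partial_yG_y(x)\,dx=\int G_y(x)\,dx=(1-y)^2\int J.\tag{15}$$

Next, $\partial_gm=|\lambda|^{-1}\int_\Omega(x-m)\,g(x)\,dx$. Gaussian integration by parts with $F=\rho\,m^j$ therefore shows that
$$\mathbb E\,\Lambda(F_m)=\mathbb E\Big[\frac\rho{|\lambda|}\int_\Omega(x-m)\,\partial_yF_y(x)\big|_{y=m}\,dx\Big]\tag{16}$$
for every family of the form $F_y=y^jg$ with $g\in\mathcal G$.

The function $G_y(x)$ is smooth and vanishes at $x=0$. It can be approximated in $C^2(I\times[0,1])$ by polynomials that vanish at $x=0$. Hence (16) holds for $G$ as well. Using (15), $m\le1/2$ and $|\lambda|\le2$, we get
$$\Gamma(b+qb^{\mathsf T})=\mathbb E\Big[\frac{\rho\,(1-m)^2}{|\lambda|}\Big]\int J\ \ge\ \frac{\mathbb E\rho}8\int J=\frac54\,c\,\mathbb E\rho.\tag{17}$$

**The left side of (14).** By (12),
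$$N[t^2-\sigma^2]\le\sigma^2\,\mathbb E\Big[\rho\,N\big((1-\mu)^2-(1-Y)^2\big)\Big]+(c+o(1))\,\mathbb E\rho .$$
On good datasets,
$$N\big((1-\mu)^2-(1-Y)^2\big)=-\frac Nn\,(1-Y)(2-\mu-Y)\,T .$$
By Lemma 8, this variable is uniformly integrable and converges in law, jointly with $W$, to $-2(1-m)^2Z/|\lambda|$. The limit has mean zero given $W$. Hence
$$\limsup_{N\to\infty}N[t^2-\sigma^2]\le c\,\mathbb E\rho .$$
Since $c\,\mathbb E\rho>0$, this contradicts (13), (14) and (17). Theorem 3 is proved. ∎

## References

- [A] T. W. Anderson. The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities. *Proc. Amer. Math. Soc.* 6, 1955.
- [AD] H. Asi and J. C. Duchi. Near instance-optimality in differential privacy. arXiv:2005.10630, 2020.
- [B] V. I. Bogachev. *Gaussian Measures.* American Mathematical Society, 1998.
- [F] E. C. Fieller. Some problems in interval estimation. *J. Roy. Statist. Soc. B* 16, 1954.
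- [GL] R. D. Gill and B. Y. Levit. Applications of the van Trees inequality: a Bayesian Cramér–Rao bound. *Bernoulli* 1, 1995.
- [GV] Q. Geng and P. Viswanath. The optimal mechanism in differential privacy. *ISIT*, 2014. arXiv:1212.1186.
- [KHP] F. Koufogiannis, S. Han and G. J. Pappas. Optimality of the Laplace mechanism in differential privacy. arXiv:1504.00065, 2015.
- [KSW] A. Kulesza, A. T. Suresh and Y. Wang. Mean estimation in the add-remove model of differential privacy. *ICML*, PMLR 235:25642–25661, 2024. arXiv:2312.06658.
- [LP] G. Last and M. Penrose. *Lectures on the Poisson Process.* Cambridge University Press, 2017.
- [RA] M. Reimherr and J. Awan. KNG: the K-norm gradient mechanism. *NeurIPS*, 2019.
- [T] S. Takakura. Instance-optimal moment estimation in the add-remove model of differential privacy. arXiv:2611.25425, 2026.
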